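\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\DontPrintSemicolon
\SetKwProg{Proc}{Procedure}{}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}

\title{A simple $2$-approximation algorithm\\
for the girth of a directed graph via knockout tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The girth of a graph is the weight of its lightest cycle. For directed graphs
with $n$ nodes and $m$ edges, Dalirrooyfard and Vassilevska Williams
[ICALP 2020] obtained a $2$-approximation in $\tO(mn^{3/4})$ time without
weights, and a $(2+\eps)$-approximation in $\tO(m\sqrt n/\eps)$ time with
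weights. Chechik and Lifshitz [SODA 2021] then reached factor $2$ in
$\tO(m\sqrt n)$ time with weights. These algorithms first reduce the degrees of
the graph. They then choose, in logarithmically many adaptive rounds of
sampling, a few nodes with which to prune each shortest paths search.

We give a proof that needs neither step. We take one sample and play a knockout
tournament on it at every node, deciding matches by the comparison of Chechik
and Lifshitz. A search may continue through a node only if its source would
have won the tournament there. The pruning is effective because exactly one of
$k$ randomly seeded players wins. The resulting algorithm always returns a
$2$-approximation, allows nonnegative real weights, and takes
$O(m\sqrt n\log n)$ expected time.
\end{abstract}

\section{Introduction.}
The \emph{girth} $g$ of a directed graph is the smallest weight of a directed
cycle in it. In a graph with $n$ nodes, $m$ edges and nonnegative weights, it
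can be found in $\tO(mn)$ time by running Dijkstra's algorithm from every node.
A \emph{$c$-approximation} is a number between $g$ and $cg$, and one hopes to
compute it polynomially faster.

Pachocki et al.~\cite{PRSTV} gave an $O(k\log n)$-approximation in
$\tO(mn^{1/k})$ time, and Chechik, Liu, Rotem and Sidford~\cite{CLRS} gave a
$3$-approximation in $\tO(m\sqrt n)$ time. Dalirrooyfard and Vassilevska
Williams~\cite{DV} showed that, under the $k$-Cycle Hypothesis, no constant
factor below $2$ is achievable in $O(m^{2-\delta})$ time for any $\delta>0$.
Their main theorem matches this factor.

\begin{theorem}[{\cite[Theorem 1.2 of the arXiv version]{DV}}]\label{thm:dv}
With high probability, a randomized algorithm can compute a $2$-approximation
of the girth of an unweighted directed graph in $\tO(mn^{3/4})$ time, and, for
any $\eps>0$, a $(2+\eps)$-approximation of the girth of a directed graph with
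integer weights in $\tO(m\sqrt n/\eps)$ time.
\end{theorem}

The simplest earlier route to this theorem that we know is due to Chechik and
Lifshitz~\cite{CL21}, who obtain factor $2$ for weighted graphs in
$\tO(\min\{n^2,m\sqrt n\})$ time. Our account of their method follows Harbuzova
et al.~\cite{HJVX} and the recent streamlined version in
\cite[Section 3]{CL26}. Distributed algorithms for the problem appear
in~\cite{MR,CLM}.

The $\tO(m\sqrt n)$ time algorithms of \cite{CLRS,DV,CL21} share an outline.
They compute all distances from and to $\tO(\sqrt n)$ sampled nodes. They then
search from every node, pruning each search with the help of a polylogarithmic
number of sampled nodes called \emph{eliminators}. The difficulty is to choose
the eliminators so that the searches become small. This is done in
$\Theta(\log n)$ rounds. Each round draws a new sample, filters it through the
eliminators chosen so far, and picks at random among the survivors. The
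analysis follows the set of surviving nodes through the rounds and shows that
it shrinks geometrically. A separate transformation of the graph bounds the
degrees by $O(m/n)$, so that a search with few nodes also has few edges.

Are the rounds, and the analysis that goes with them, needed?

\subsection{Our results}
We show that they are not, by giving a short self-contained proof of the
following.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, on any directed graph with nonnegative
real edge weights, always returns a $2$-approximation of the girth and runs in
$O(m\sqrt n\log n)$ expected time. Alternatively, it can be made to run in
$O(m\sqrt n\log^2 n)$ worst-case time and succeed with high probability.
\end{theorem}

Theorem~\ref{thm:main} implies both parts of
Theorem~\ref{thm:dv}.\footnote{The weighted algorithms of~\cite{DV} are for
weights in $\{1,\ldots,M\}$. As noted there, negative integer weights without
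negative cycles can first be removed by Johnson's reweighting~\cite{Johnson},
which preserves the weight of every cycle. This costs $O(m\sqrt n\log M)$ time
for weights of magnitude at most $M$, where $M\ge2$~\cite{Goldberg}.}
Up to logarithmic factors it is the $\tO(m\sqrt n)$ bound of~\cite{CL21}, so
our contribution is the proof. We do not address their $\tO(n^2)$ bound for
dense graphs.

\paragraph{The idea.}
Seed $k-1$ random nodes into a knockout bracket with $k\approx\sqrt n$
positions, and leave the first position empty. Whoever fills it must defeat
$\log_2 k$ opponents in order to win. These opponents do not depend on who
fills the position, so they can be computed in advance. They are our
eliminators. A random node defeats all of them with probability exactly $1/k$,
since by symmetry every position is equally likely to hold the winner.

This observation replaces the rounds of sampling, the filtering and the
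shrinking argument. It also fixes the number of eliminators, so there is no
tail bound to prove. In addition, we store the eliminators at the node being
visited rather than at the source of the search. We therefore bound how often
each edge is scanned, and no degree reduction is needed.

\paragraph{Ideas from earlier work.}
The outline of sampling followed by pruned searches comes from
\cite{CLRS,DV}. The rule deciding a match, the fact that it decides every pair,
and Lemma~\ref{lem:triangle} are due to Chechik and Lifshitz~\cite{CL21}; we
use them with the edge directions reversed. Pruning by a list kept at the
visited node is familiar from Cohen's least-element lists~\cite{Cohen}, and we
claim no novelty for it. Adding one more random element and appealing to
symmetry is in the style of backwards analysis; see~\cite{Chan,GW}. To our
knowledge, the use of a knockout bracket to choose and analyze the eliminators
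is new.

\section{Preliminary Lemmas}
Let $G=(V,E)$ have edge weights $w\geq 0$, and let $d(x,y)$ be the distance
from $x$ to $y$. Additions and comparisons of weights take unit time. We treat
self-loops separately, since the lightest one is found by inspection. Every
other cycle lies in a strongly connected component with at least two nodes, and
the components can be found in linear time and handled one at a time. So we
assume that $G$ is loopless and strongly connected, with $m\geq n\geq2$. In
particular, all distances are finite.

We need two lemmas. The first will give the approximation factor.

\begin{lemma}[\cite{CL21}]\label{lem:triangle}
Let $u,v,s\in V$ and $\ell\geq0$. If $2d(s,v)+d(u,s)\leq 2\ell+d(s,u)$, then
\[
d(u,s)+d(s,u)\leq 2\bigl(\ell+d(v,u)\bigr).
\]
\end{lemma}

\begin{proof}
The hypothesis rearranges to
$d(u,s)+d(s,u)\leq 2\bigl(\ell+d(s,u)-d(s,v)\bigr)$, and
$d(s,u)-d(s,v)\leq d(v,u)$ by the triangle inequality.
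\end{proof}

The second will give the running time. A \emph{tournament} on $V$ specifies,
for every two distinct nodes, which one \emph{beats} the other. It need not be
transitive. The \emph{champion} of a sequence of $2^j$ distinct nodes is the
winner of the usual knockout: a single node is its own champion, and the
champion of a longer sequence is the winner of the match between the champions
of its two halves.

\begin{lemma}\label{lem:knockout}
Fix a tournament on $V$ and let $k=2^h\leq n$. Let $s_1,\ldots,s_{k-1}$ be a
uniformly random sequence of distinct nodes, and let
$S=\{s_1,\ldots,s_{k-1}\}$. For $0\leq j<h$, let $c_j$ be the champion of
$(s_{2^j},\ldots,s_{2^{j+1}-1})$. Then the expected number of nodes of
$V\setminus S$ that beat all of $c_0,\ldots,c_{h-1}$ is at most $n/k$.
\end{lemma}

For example, when $k=8$ the three opponents are $s_1$, the champion of
$(s_2,s_3)$, and the champion of $(s_4,s_5,s_6,s_7)$.

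\begin{proof}
Draw $s_0$ uniformly from $V\setminus S$ and play the knockout on
$(s_0,s_1,\ldots,s_{k-1})$, which is a uniformly random sequence of $k$
distinct nodes. As long as $s_0$ keeps winning, its opponents are
$c_0,c_1,\ldots,c_{h-1}$. So $s_0$ is the champion exactly when it beats all of
them.

Swapping the two halves of a sub-bracket changes neither the champion nor the
distribution of the sequence, and any position can be moved to position $0$ by
a fixed series of such swaps. Hence all $k$ positions are equally likely to
hold the champion, and $s_0$ is the champion with probability $1/k$. As $s_0$
is uniform among the $n-k+1$ nodes of $V\setminus S$, the expected number in
question is $(n-k+1)/k\leq n/k$.
\end{proof}

\section{$2$-Approximation for the Girth}
In this section we prove Theorem~\ref{thm:main}. The complete procedure is
given in Algorithm~\ref{alg:girth}. Let $h=\lceil\frac12\log_2n\rceil$ and
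$k=2^h$, so that $k=\Theta(\sqrt n)$ and $2\leq k\leq n$.

\subsection{Choosing the eliminators.}
Every node $v$ has its own tournament. For distinct nodes $x$ and $y$, say that
\emph{$x$ beats $y$ at $v$} if
\begin{equation}\label{eq:match}
2d(x,v)+d(y,x)\;<\;2d(y,v)+d(x,y).
\end{equation}
Exchanging $x$ and $y$ exchanges the two sides. So, after breaking ties by a
fixed order on $V$, this is a tournament. It involves no random choices.

Sample $S=\{s_1,\ldots,s_{k-1}\}$ as in Lemma~\ref{lem:knockout}, and run
Dijkstra's algorithm from and to each sampled node. For all $s\in S$ and
$x\neq s$, record $d(s,x)+d(x,s)$ as an estimate of the girth.

A match between two sampled nodes at any $v$ can now be decided in constant
time. For each $v$, let $R(v)$ consist of the $h$ champions
$c_0,\ldots,c_{h-1}$ of Lemma~\ref{lem:knockout} in the tournament at $v$. The
same sample is used for all $v$. Computing $R(v)$ takes fewer than $k$ matches.

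\subsection{The pruned searches.}
From each $u\in V\setminus S$ we run Dijkstra's algorithm with one change. When
a node $v$ is extracted from the heap with label $\ell$, we \emph{scan} it,
that is, relax its out-edges, only if
\begin{equation}\label{eq:test}
2\ell+d(s,u)\;<\;2d(s,v)+d(u,s)\qquad\text{for all } s\in R(v).
\end{equation}
All the distances in this test are known, so it takes $O(h)$ time. If a scanned
node $v$ has an edge to $u$, we record $\ell+w(v,u)$ as an estimate. The
algorithm returns the smallest estimate $\hat g$ recorded in either phase.

As usual, labels are extracted in nondecreasing order, so every node that
receives a label is extracted exactly once, with its final label. A label of
$v$ is the weight of a walk from $u$ to $v$, so it is at least $d(u,v)$.

\begin{algorithm}[t]
\caption{$2$-approximation of the girth of a strongly connected graph.}
\label{alg:girth}
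\Proc{$\textsc{Girth}(G)$}{
  Draw a uniformly random sequence $s_1,\ldots,s_{k-1}$ of distinct nodes, and
  let $S$ be their set.\;
  Run Dijkstra's algorithm from and to every $s\in S$.\;
  $\hat g\leftarrow\min\{d(s,x)+d(x,s) : s\in S,\ x\neq s\}$\;
  \ForEach{$v\in V$}{
    $R(v)\leftarrow\{\text{champion at $v$ of }
      (s_{2^j},\ldots,s_{2^{j+1}-1}) : 0\leq j<h\}$\;
  }
  \lForEach{$u\in V\setminus S$}{$\textsc{Search}(u)$}
  \Return $\hat g$\;
}
\Proc{$\textsc{Search}(u)$}{
  Put $u$ in an empty heap with label $0$; all other labels are $\infty$.\;
  \While{the heap is nonempty}{
    Extract a node $v$ of minimum label $\ell$.\;
    \If{$2\ell+d(s,u)<2d(s,v)+d(u,s)$ for all $s\in R(v)$}{
      \ForEach{edge $(v,y)$}{
        \lIf{$y=u$}{$\hat g\leftarrow\min\{\hat g,\ \ell+w(v,u)\}$}
        If $\ell+w(v,y)$ is below the label of $y$, make it the label of $y$
        and update the heap.\;
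      }
    }
  }
}
\end{algorithm}

\begin{claim}\label{claim:correct}
For every choice of the sample, $g\leq\hat g\leq2g$.
\end{claim}

\begin{proof}
Every estimate is the weight of a closed walk with at least one edge. Such a
walk contains a cycle, so $\hat g\geq g$.

Let $u=v_0,v_1,\ldots,v_t=u$ be a cycle of weight $g$, and let $p_i$ be the
weight of its first $i$ edges. If $u\in S$, then
$\hat g\leq d(u,v_1)+d(v_1,u)\leq g$. So assume $u\notin S$, and consider the
search from $u$. If every $v_i$ with $i<t$ is scanned with label at most $p_i$,
then scanning $v_{t-1}$ records an estimate of at most $g$.

Otherwise, let $v=v_i$ be the first node for which this fails. Either $i=0$, or
$v_{i-1}$ is scanned with label at most $p_{i-1}$. In both cases $v$ is
extracted with a label $\ell\leq p_i$, so it must violate \eqref{eq:test} for
some $s\in R(v)$. The rest of the cycle shows that $d(v,u)\leq g-p_i$. Since
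$s\in S$ and $u\neq s$, Lemma~\ref{lem:triangle} gives
\[
\hat g\;\leq\;d(u,s)+d(s,u)\;\leq\;2\bigl(\ell+d(v,u)\bigr)\;\leq\;2g.\qedhere
\]
\end{proof}

\begin{claim}\label{claim:load}
For every node $v$, the expected number of pruned searches that scan $v$ is at
most $n/k$.
\end{claim}

\begin{proof}
Suppose that the search from $u\in V\setminus S$ scans $v$ with label $\ell$.
Since $d(u,v)\leq\ell$, comparing \eqref{eq:test} with \eqref{eq:match} shows
that $u$ beats every node of $R(v)$ at $v$. Apply Lemma~\ref{lem:knockout} to
the tournament at $v$.
\end{proof}

\paragraph{Putting it all together.}
Claim~\ref{claim:correct} gives the approximation factor. With binary heaps,
the Dijkstra runs from and to $S$ take $O(km\log n)$ time, and the sets $R(v)$
take $O(nk)$ time. By Claim~\ref{claim:load} and linearity of expectation, the
pruned searches relax at most $mn/k$ edges in total, in expectation. Apart from
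the sources, every extracted node was put in the heap by a relaxation, and each
relaxation or extraction costs $O(\log n)$ time, including the
test~\eqref{eq:test}. Between searches we reset only the labels that were
changed. The expected running time is therefore
\[
O\bigl(km\log n+nk+(n+mn/k)\log n\bigr)=O(m\sqrt n\log n).
\]

For the worst-case version, run the whole algorithm on the input graph and
abort it if it exceeds twice this bound. By Markov's inequality, a run finishes
with probability at least $1/2$, and a run that finishes is correct. For any
constant $c>0$, one of $\lceil c\log_2n\rceil$ independent runs finishes with
probability at least $1-n^{-c}$. This proves Theorem~\ref{thm:main}, and with
it Theorem~\ref{thm:dv}.\hfill$\Box$

\end{document}
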